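\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}

\title{Pr\"ufer domains with a free group of invertible ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which conditions on the value groups of a Pr\"ufer domain $D$ force the group $\Inv(D)$ of its invertible ideals to be free, with no assumption on the topology of the spectrum. We prove Spirito's conjecture that $\Inv(D)$ is free when $D$ is strongly discrete. More generally, we show that $\Inv(D)$ is free if every value group has well-ordered convex subgroups and finitely generated archimedean components, and the components of infinite level are cyclic; in particular, it is enough that the value groups are finitely generated. None of the three conditions can be dropped, and for value groups with finitely many convex subgroups the criterion is optimal. We also construct a one-dimensional B\'ezout domain whose localizations at the maximal ideals all have the same countable free value group, but whose group of invertible ideals is not free.
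\end{abstract}

\maketitle

\section{Introduction}

A \emph{Pr\"ufer domain} is an integral domain $D$ whose localizations are valuation domains. Its nonzero finitely generated fractional ideals form a group $\Inv(D)$, which is a global counterpart of the value groups of these localizations. If $D$ is a Dedekind domain, $\Inv(D)$ is free on the maximal ideals. Beyond the Noetherian case there is no such obvious basis, and it is natural to ask how far freeness persists.

The question was first studied for \emph{almost Dedekind domains}, that is, when all value groups are isomorphic to $\ZZ$. Heubo-Kwegna, Olberding and Reinhart proved that $\Inv(D)$ is a group of continuous integer-valued functions, and hence free, if $D$ has radical factorization and nonzero Jacobson radical \cite[Theorem 5.1]{HOR}. Spirito introduced the larger class of SP-scattered domains, for which he decomposed $\Inv(D)$ as a direct sum of groups of continuous functions \cite[Theorem 5.9]{SPscat}, and he later showed that all almost Dedekind domains belong to this class \cite[Theorem 5.1]{bounded}.

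In \cite{freeideals}, Spirito conjectured that $\Inv(D)$ is free for every \emph{strongly discrete} Pr\"ufer domain, i.e., whenever no nonzero prime ideal is idempotent; almost Dedekind domains are the one-dimensional case. He proved the conjecture when the spectrum is ``compactly layered'', which covers Noetherian spectra and certain rings of integer-valued polynomials \cite{higher}. The results available for non-discrete value groups also need global hypotheses. Freeness passes from the localizations to $D$ if $D$ is locally finite, or one-dimensional with scattered maximal space \cite{freeideals}, while \cite{dd} treats certain one-dimensional domains with a dense set of discrete primes and countably many non-discrete ones.

Our aim is to find out what can be deduced from the value groups alone. In Section \ref{sect:discrete} we prove Spirito's conjecture, and we extend the decomposition of \cite{SPscat} to all strongly discrete Pr\"ufer domains (Theorem \ref{teor:discrete}). In Section \ref{sect:criterion} we give a criterion for the freeness of an abelian group in terms of a compact family of its quotients (Theorem \ref{teor:criterion}). We use it in Section \ref{sect:main} to prove the main result (Theorem \ref{teor:main}): $\Inv(D)$ is free as soon as, in each value group, the convex subgroups are well-ordered, the archimedean components are finitely generated, and the components lying above infinitely many convex subgroups are cyclic. This applies to strongly discrete domains, and to all Pr\"ufer domains with finitely generated value groups.

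In Section \ref{sect:nonfree} we show that little room is left for improvement. Freeness of all the value groups does not imply freeness of $\Inv(D)$, even in dimension one (Example \ref{ex:nonfree}). Moreover, any ordered group violating one of the first two conditions gives rise to a counterexample, and so does any group with a non-cyclic component lying above a chain of convex subgroups of order type $\omega\cdot2$ (Theorem \ref{teor:sharp}). This gives a complete answer for value groups with finitely many convex subgroups. The one case we do not decide is that of non-cyclic components whose level lies between $\omega$ and $\omega\cdot 2$ (Remark \ref{oss:open}).

\section{Preliminaries}

\subsection{Free groups}
All groups are abelian. We use the following standard facts, for which we refer to \cite{fuchs}.
\begin{enumerate}[(F1)]
\item Subgroups of free groups are free. If $G$ is the union of a continuous well-ordered chain $\{H_\alpha\}$ with $H_0=0$ and all $H_{\alpha+1}/H_\alpha$ free, then $G\simeq\bigoplus_\alpha H_{\alpha+1}/H_\alpha$.
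\item (Pontryagin) A countable torsion-free group is free if all its subgroups of finite rank are finitely generated.
\item (N\"obeling \cite{nobeling}) The bounded functions from a set to $\ZZ$ form a free group. In particular, the group $\cont(X,\ZZ)$ of continuous functions on a compact space $X$ is free.
\item If $F$ is free and $S\subseteq F$, there is a subgroup $C\supseteq S$ such that $|C|\leq|S|+\aleph_0$ and $F/C$ is free.
\end{enumerate}
A subgroup $K$ of a torsion-free group $Q$ is \emph{pure} if $Q/K$ is torsion-free. We identify the subsets of $Q$ with the points of the compact Hausdorff space $2^Q$. For each $q\in Q$ the condition $q\in K$ is clopen, and the pure subgroups form a closed set.

\subsection{Totally ordered groups}
Let $\Gamma$ be a totally ordered group. For positive $a,b\in\Gamma$, we write $a\ll b$ if $na<b$ for all integers $n$. The convex subgroups of $\Gamma$ form a chain. If $\Delta\subsetneq\Delta^*$ are consecutive in this chain, then $\Delta^*/\Delta$ is isomorphic to an ordered subgroup of $\RR$, and is called a \emph{component} of $\Gamma$. Each $u>0$ determines a component, by taking as $\Delta^*$ the convex subgroup generated by $u$.

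If $0\leq w\leq u$ and $u>0$, the \emph{ratio} $[w:u]$ is the quotient of the images of $w$ and $u$ in the component of $u$. It is the unique $t\in[0,1]$ such that, for all integers $m$ and $n>0$,
\begin{equation}\label{eq:ratio}
mu\leq nw\ \text{ if }\ m/n<t,\qquad mu\geq nw\ \text{ if }\ m/n>t.
\end{equation}

When the convex subgroups are well-ordered by inclusion, we list them as $0=\Delta_0\subsetneq\Delta_1\subsetneq\cdots$, and we say that the component $\Delta_{\alpha+1}/\Delta_\alpha$ has \emph{level} $\alpha$. By a \emph{quotient} of $\Gamma$ we mean a quotient by a convex subgroup, and by a \emph{subquotient} an ordered group isomorphic to a subgroup of a quotient. A quotient of a subquotient is again a subquotient.

\subsection{Lattice-ordered groups}
We refer to \cite{darnel} for lattice-ordered groups ($\ell$-groups). An \emph{ideal} of an $\ell$-group $G$ is a convex $\ell$-subgroup. We set $G^+:=\{g\in G\mid g\geq0\}$, and for $u\in G^+$ we denote by $G(u)$ the ideal generated by $u$, that is, the set of the $g$ such that $|g|\leq nu$ for some $n$. Sums of ideals are ideals. If $H$ is an ideal, then $a\leq b$ modulo $H$ if and only if $(a-b)^+\in H$.

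An ideal $P$ is \emph{prime} if $G/P$ is totally ordered, or equivalently if, for every $g$, it contains $g^+$ or $g^-$; we allow $P=G$. Every ideal is an intersection of primes, and the primes form a closed subset of $2^G$.

\begin{lemma}\label{lemma:limit}
Let $H_0\subseteq H_1\subseteq\cdots$ be ideals of an $\ell$-group $G$, and let $u_n\in G^+\setminus H_n$ be such that $2u_{n+1}\leq u_n$ modulo $H_{n+1}$ for every $n$. Then, there is a prime that contains every $H_n$ and no $u_n$.
\end{lemma}
\begin{proof}
The set of the primes containing $H_n$ but not $u_n$ is nonempty and compact. By convexity, these sets form a descending chain, so they have a common point.
\end{proof}

\subsection{Pr\"ufer domains}
Let $D$ be a Pr\"ufer domain. Under reverse containment, $\Inv(D)$ is an $\ell$-group, with $I\wedge J=I+J$ and $I\vee J=I\cap J$. For each prime ideal $P$, the map $I\mapsto ID_P$ is a surjective $\ell$-homomorphism onto the value group $\Gamma(D_P)$ of $D_P$. By \emph{the value groups of $D$} we mean the groups $\Gamma(D_M)$, with $M$ maximal. By the Jaffard--Kaplansky--Ohm theorem, every $\ell$-group is $\ell$-isomorphic to $\Inv(D)$ for some B\'ezout domain $D$ \cite[Chapter III, Theorem 5.3]{FS}. The following fact is well known.

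\begin{lemma}\label{lemma:quotients}
Let $D$ be a Pr\"ufer domain. Every totally ordered quotient of $\Inv(D)$ is a quotient of a value group of $D$.
\end{lemma}
\begin{proof}
Let $P$ be a prime of $\Inv(D)$. The integral invertible ideals not belonging to $P$ are proper, and their set is closed under finite sums. Hence, they are all contained in a maximal ideal $M$. If $ID_M=D_M$, then $|I|=I\cap I^{-1}$ is not contained in $M$, so that $|I|\in P$ and $I\in P$. Thus, $P$ contains the kernel of $\Inv(D)\to\Gamma(D_M)$.
\end{proof}

A Pr\"ufer domain $D$ is strongly discrete if and only if $PD_P$ is principal for every prime ideal $P$ \cite[Section 5.3]{FHP}, that is, if and only if every nonzero quotient of a value group of $D$ has a least positive element. Equivalently, every value group has well-ordered convex subgroups and cyclic components.

\section{Strongly discrete domains}\label{sect:discrete}

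Let $G$ be an $\ell$-group and $u\in G^+$. We denote by $C(u)$ the ideal generated by the elements $w$ such that $0\leq2w\leq u$. The elements $u$ with $C(u)=0$ are the \emph{singular} elements of $G$, and the next lemma is a form of the classical description of the groups they generate (see \cite{conrad}).

\begin{lemma}\label{lemma:specker}
Let $u\in G^+$, and let $X$ be the compact space of the primes that contain $C(u)$ but not $u$. Then, $G(u)/C(u)\simeq\cont(X,\ZZ)$; in particular, this group is free.
\end{lemma}
\begin{proof}
Let $P\in X$. We claim that $u$ is the least positive element of $G/P$. If not, there is a $g$ with $0<g<u$ modulo $P$, and replacing $g$ by $(g\vee0)\wedge u$ we can assume that $0\leq g\leq u$ in $G$. Then $w:=g\wedge(u-g)$ satisfies $0\leq 2w\leq u$ and is positive modulo $P$, contradicting $C(u)\subseteq P$.

Therefore, for each $g\in G(u)$ there is a unique integer $\nu_g(P)$ such that $g-\nu_g(P)u\in P$. The function $\nu_g$ is continuous, and $g\mapsto\nu_g$ is an $\ell$-homomorphism $G(u)\to\cont(X,\ZZ)$. The primes containing $u$ contain $G(u)$; so, if $\nu_g=0$, then $g$ lies in all the primes containing $C(u)$. It follows that the kernel is $C(u)$.

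The clopen sets whose characteristic function is in the image form a Boolean algebra. This algebra separates points, since for $g\in G^+$ the function $\nu_{g\wedge u}$ is the characteristic function of $\{P\in X\mid g\notin P\}$. By compactness it contains all clopen sets, and so the map is surjective.
\end{proof}

\begin{prop}\label{prop:singular}
Let $G\neq0$ be an $\ell$-group such that every nonzero totally ordered quotient of $G$ has a least positive element. Then, $G$ has a nonzero singular element.
\end{prop}
\begin{proof}
Otherwise, we can choose elements $u_n>0$ with $2u_{n+1}\leq u_n$ for all $n$. By Lemma \ref{lemma:limit}, there is a prime $P$ such that every $u_n$ is positive in $\Gamma:=G/P$. The set
\[
\Delta:=\{\gamma\in\Gamma\mid |\gamma|\leq u_n\text{ for all }n\}
\]
is a convex subgroup containing no $u_n$. If $\gamma$ is positive in $\Gamma/\Delta$, then $\gamma>u_n\geq 2u_{n+1}$ in $\Gamma$ for some $n$, and thus $0<u_{n+1}<\gamma$ in $\Gamma/\Delta$. Hence $\Gamma/\Delta$ is nonzero and has no least positive element, a contradiction.
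\end{proof}

\begin{teor}\label{teor:discrete}
Let $D$ be a strongly discrete Pr\"ufer domain. Then, there are compact totally disconnected Hausdorff spaces $X_\alpha$ such that
\[
\Inv(D)\simeq\bigoplus_\alpha\cont(X_\alpha,\ZZ);
\]
in particular, $\Inv(D)$ is free.
\end{teor}
\begin{proof}
Let $G:=\Inv(D)$. By Lemma \ref{lemma:quotients}, every nonzero quotient of $G$ by an ideal satisfies the hypothesis of Proposition \ref{prop:singular}. Set $H_0:=0$. If $H_\alpha\neq G$, let $H_{\alpha+1}/H_\alpha$ be the ideal of $G/H_\alpha$ generated by a nonzero singular element; at limit ordinals, take unions. The chain is strictly increasing until it reaches $G$. By Lemma \ref{lemma:specker}, each $H_{\alpha+1}/H_\alpha$ has the form $\cont(X_\alpha,\ZZ)$, and we conclude by (F1) and (F3).
\end{proof}

\begin{oss}
If $D$ is almost Dedekind, the nonzero singular elements of $\Inv(D)$ are the proper invertible radical ideals. In this case, Proposition \ref{prop:singular} says that $D$ has a non-critical maximal ideal, which is \cite[Theorem 4.5]{bounded}. The idea of removing such ideals by transfinite induction comes from \cite{SPscat}.
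\end{oss}

\section{A criterion for freeness}\label{sect:criterion}

When the value groups are not discrete, there may be no nonzero singular element, and we need another source of free groups.

\begin{defin}\label{def:test}
Let $Q$ be a torsion-free group. A \emph{test family} for $Q$ is a closed subset $\XX$ of $[0,1]\times2^Q$, consisting of pairs $(t,K)$ with $K$ a pure subgroup of $Q$, such that:
\begin{enumerate}[(a)]
\item the only element that belongs to $K$ for all $(t,K)\in\XX$ is $0$;
\item if $(t,K)\in\XX$ and $t$ is irrational, then $Q/K$ is finitely generated;
\item for every rational $t\in[0,1]$ there is a subgroup $Q_t$ such that $Q/Q_t$ is free and $Q_t\subseteq K$ whenever $(t,K)\in\XX$.
\end{enumerate}
\end{defin}

We shall prove that every group with a test family is free, by showing that the property passes to subgroups and to sufficiently many quotients. Such inductions on the cardinality are common in the theory of free groups; compare Stepr\=ans' theorem on discretely normed groups \cite{steprans}.

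\begin{lemma}\label{lemma:test-sub}
Suppose that $Q$ has a test family. Then, every subgroup of $Q$ has a test family, and every countable subgroup of $Q$ is free.
\end{lemma}
\begin{proof}
If $Q'\subseteq Q$, the image of $\XX$ under the continuous map $(t,K)\mapsto(t,K\cap Q')$ is a test family for $Q'$, with $Q'_t=Q_t\cap Q'$.

By (F2), it remains to show that a subgroup $W\neq0$ of finite rank is finitely generated. Choose $(t,K)\in\XX$ with $W\nsubseteq K$. Let $N:=K$ if $t$ is irrational, and $N:=Q_t$ if $t$ is rational. In both cases $Q/N$ is free, so $W/(W\cap N)$ is a nonzero free group of finite rank. As $W\cap N$ has smaller rank than $W$, we conclude by induction on the rank.
\end{proof}

Fix a test family $\XX$ for $Q$ and, for each rational $t\in[0,1]$, elements $e_{t,i}\in Q$ whose classes form a basis of $Q/Q_t$. A \emph{box} over a subgroup $A$ is a set of the form
\[
\{(t,K)\in\XX\mid r\leq t\leq r',\ K\cap F=F_0\},
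\]
where $r,r'$ are rational numbers and $F_0\subseteq F$ are finite subsets of $A$. We say that $A$ is \emph{stable} if it satisfies the following two conditions.
\begin{enumerate}[(S1)]
\item If $a\in A$ and $e_{t,i}$ occurs in the expansion of $a+Q_t$, then $e_{t,i}\in A$.
\item Let $B_1,\ldots,B_n$ be boxes over $A$ that cover $\XX$, let $a_1,\ldots,a_n\in A$, and let $m_1,\ldots,m_n$ be positive integers. If $z\in Q$ is such that $m_jz-a_j\in K$ for all $j$ and all $(t,K)\in B_j$, then $z\in A$.
\end{enumerate}
Taking $n=1$ and $B_1=\XX$, we see that a stable subgroup is pure. Since the $K$ are pure and have zero intersection, there is at most one $z$ for each choice of the data in (S2). Thus, (S1) and (S2) ask that $A$ be closed under countably many finitary partial operations. In particular, each subset $S$ is contained in a least stable subgroup, which has cardinality at most $|S|+\aleph_0$, and the union of a chain of stable subgroups is stable. The zero subgroup is stable.

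\begin{lemma}\label{lemma:test-quot}
If $A$ is a stable subgroup of $Q$, then $Q/A$ has a test family.
\end{lemma}
\begin{proof}
Let $\YY$ be the set of the pairs $(t,L)$ such that $L$ is a pure subgroup of $Q$ and
\[
A+(K\cap K')\subseteq L\quad\text{for some }(t,K),(t,K')\in\XX.
\]
These conditions define a closed set of quadruples $(t,K,K',L)$ in a compact space, and $\YY$ is a projection of this set; hence $\YY$ is compact. We show that the pairs $(t,L/A)$, for $(t,L)\in\YY$, form a test family for $Q/A$.

If $t$ is irrational, $Q/L$ is a quotient of $Q/(K\cap K')$, which embeds in $Q/K\oplus Q/K'$; this gives (b). If $t$ is rational, then $A+Q_t\subseteq L$. By (S1), the subgroup $(A+Q_t)/Q_t$ is spanned by part of a basis of $Q/Q_t$, so $Q/(A+Q_t)$ is free; this gives (c).

To prove (a), let $z$ belong to $L$ for all $(t,L)\in\YY$. Then, for any two points $(t,K),(t,K')\in\XX$ with the same first coordinate, a positive multiple of $z$ lies in $A+(K\cap K')$. We must show that $z\in A$.

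Fix $x=(t,K)\in\XX$, and choose $m>0$ and $a\in A$ with $mz-a\in K$. Let
\[
Y:=\{(t,K')\in\XX\mid K'\cap A=K\cap A\},
\]
where $t$ is the first coordinate of $x$. Given $(t,K')\in Y$, choose $m'>0$ and $a'\in A$ with $m'z-a'\in K\cap K'$. Then,
\[
m'a-ma'=m(m'z-a')-m'(mz-a)\in K\cap A\subseteq K'.
\]
The same identity now shows that $m'(mz-a)\in K'$, and so $mz-a\in K'$. Therefore, $Y$ is contained in the open set $\Omega:=\{(s,K'')\in\XX\mid mz-a\in K''\}$.

The boxes over $A$ given by $r<t<r'$ and $F_0=K\cap F$ form a downward directed family of closed neighbourhoods of $x$, with intersection $Y$. By compactness, one of them, say $B_x$, is contained in $\Omega$. Finitely many of the $B_x$ cover $\XX$, and so $z\in A$ by (S2).
\end{proof}

\begin{teor}\label{teor:criterion}
Every torsion-free group with a test family is free.
\end{teor}
\begin{proof}
We use induction on the cardinality $\kappa$ of the group $Q$; the countable case is contained in Lemma \ref{lemma:test-sub}. Let $\kappa$ be uncountable, write $Q=\{q_\beta\mid\beta<\kappa\}$, and let $A_\alpha$ be the least stable subgroup containing $\{q_\beta\mid\beta<\alpha\}$. The $A_\alpha$, for $\alpha<\kappa$, form a continuous chain of subgroups of cardinality less than $\kappa$, with $A_0=0$ and union $Q$. By Lemmas \ref{lemma:test-quot} and \ref{lemma:test-sub}, the subgroup $A_{\alpha+1}/A_\alpha$ of $Q/A_\alpha$ has a test family, so it is free by induction. By (F1), $Q$ is free.
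\end{proof}

\section{The freeness of $\Inv(D)$}\label{sect:main}

\begin{defin}
A totally ordered group is \emph{admissible} if:
\begin{enumerate}[\upshape(A1)]
\item its convex subgroups are well-ordered by inclusion;
\item its components are finitely generated;
\item its components of infinite level are cyclic.
\end{enumerate}
\end{defin}

Subquotients of an admissible group $\Gamma$ are admissible: they inherit (A1), and each of their components embeds in a component of $\Gamma$ of equal or higher level. We also note that, if $\Gamma$ is admissible and the component of $u>0$ is not cyclic, then the convex subgroup generated by $u$ is finitely generated.

Let $G$ be an $\ell$-group, $H$ an ideal and $u\in G^+$. We call the pair $(H,u)$ \emph{bad} if $(G(u)+H)/H$ is not free; in this case, $u\notin H$. The plan is to pass from each bad pair to a smaller one, and to reach a contradiction in the limit.

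\begin{lemma}\label{lemma:bad}
Let $C$ be the ideal generated by a set $S\subseteq G^+$. If $C$ is not free, there is a bad pair $(H,w)$ with $w\in S$.
\end{lemma}
\begin{proof}
Well-order $S$ as $\{w_\alpha\}$, and set $H_\alpha:=\sum_{\beta<\alpha}G(w_\beta)$. These ideals form a continuous chain from $0$ to $C$. By (F1), some $H_{\alpha+1}/H_\alpha$ is not free, that is, some $(H_\alpha,w_\alpha)$ is bad.
\end{proof}

\begin{lemma}\label{lemma:descent}
Suppose that all totally ordered quotients of $G$ are admissible, and let $(H,u)$ be a bad pair. Then, there is a bad pair $(H',w)$ such that:
\begin{enumerate}[(a)]
\item $H\subseteq H'$, and $2w\leq u$ modulo $H'$;
\item for every prime $P\supseteq H'$ with $w\notin P$, the ratio $[w:u]$ in $G/P$ is rational.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to $G/H$, we can assume that $H=0$, so that $G(u)$ is not free. By Lemma \ref{lemma:specker}, $G(u)/C(u)$ is free; hence $C(u)$ is not. By Lemma \ref{lemma:bad}, there is a bad pair $(H_1,w)$ with $0\leq2w\leq u$. Passing to $G/H_1$, we can assume that $Q:=G(w)$ is not free.

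Let $Y$ be the compact space of the primes that do not contain $w$. For $P\in Y$, let $\rho(P)$ be the ratio $[w:u]$ in $G/P$. By \eqref{eq:ratio}, the set of the pairs $(\rho(P),P)$ is closed in $[0,1]\times Y$. Therefore, its continuous image
\[
\XX:=\{(\rho(P),P\cap Q)\mid P\in Y\}
\]
is closed in $[0,1]\times2^Q$. Each $P\cap Q$ is pure in $Q$. Condition (a) of Definition \ref{def:test} holds because the primes outside $Y$ contain $Q$, and the intersection of all primes is $0$. If $\rho(P)$ is irrational, the component of $u$ in $G/P$ is not cyclic. Then the convex subgroup of $G/P$ generated by $u$ is finitely generated, and so is its subgroup $Q/(P\cap Q)$. Thus condition (b) holds too.

By Theorem \ref{teor:criterion}, condition (c) must fail for some rational $t$. Let $H'$ be the intersection of the $P\in Y$ with $\rho(P)=t$. Then $Q/(Q\cap H')$ is not free, i.e., $(H',w)$ is bad. The inequalities \eqref{eq:ratio} hold modulo each of these primes, hence modulo $H'$, and hence modulo every prime $P\supseteq H'$. If $w\notin P$, it follows that $[w:u]=t$ in $G/P$.
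\end{proof}

\begin{prop}\label{prop:lgroup}
An $\ell$-group whose totally ordered quotients are all admissible is free.
\end{prop}
\begin{proof}
Suppose that $G$ is such a group and is not free. By Lemma \ref{lemma:bad}, applied to $S=G^+$, there is a bad pair $(H_0,u_0)$. Applying Lemma \ref{lemma:descent} repeatedly, we get bad pairs $(H_n,u_n)$, and by Lemma \ref{lemma:limit} there is a prime $P$ that contains every $H_n$ and no $u_n$. In $G/P$ we have $0<2u_{n+1}\leq u_n$, and all the ratios $[u_{n+1}:u_n]$ are rational.

By (A1), the convex subgroup of $G/P$ generated by $u_n$ is the same for all large $n$. So, for large $n$, the $u_n$ define a strictly decreasing sequence of positive elements of a single component $\Lambda$. Since their ratios are rational, they generate a subgroup of rank one of $\Lambda$, which is cyclic by (A2). However, $\ZZ$ contains no such sequence.
\end{proof}

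\begin{teor}\label{teor:main}
Let $D$ be a Pr\"ufer domain whose value groups are admissible. Then, $\Inv(D)$ is free.
\end{teor}
\begin{proof}
By Lemma \ref{lemma:quotients}, all totally ordered quotients of $\Inv(D)$ are admissible, so Proposition \ref{prop:lgroup} applies.
\end{proof}

\begin{cor}\label{cor:fg}
Let $D$ be a Pr\"ufer domain such that, for each maximal ideal $M$, either $D_M$ is strongly discrete or its value group is finitely generated. Then, $\Inv(D)$ is free.
\end{cor}
\begin{proof}
A finitely generated totally ordered group has only finitely many convex subgroups. Hence, in both cases $\Gamma(D_M)$ is admissible.
\end{proof}

\begin{oss}
In terms of ideals, the hypothesis of Theorem \ref{teor:main} reads as follows. The prime ideals of $D$ satisfy the ascending chain condition; for any two adjacent prime ideals $P'\subsetneq P$, the value group of $D_P/P'D_P$ is finitely generated; and if this group is not cyclic, then $D_M/PD_M$ has finite dimension for every maximal ideal $M\supseteq P$. No uniform bound on ranks or dimensions is needed.

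Proposition \ref{prop:lgroup} also contains the theorem of Glass and Marra that finitely generated $\ell$-groups are free \cite{GM}, since their totally ordered quotients are finitely generated as groups.
\end{oss}

\section{Non-free groups of invertible ideals}\label{sect:nonfree}

We now show that the three conditions in the definition of admissibility are needed. The abstract groups behind our examples are of a known kind: they are given by relations along the branches of a tree, or of a product of two trees, as in the constructions of almost free groups in \cite{EM} and \cite{shelah}. What has to be done is to place them in an $\ell$-group while controlling all its totally ordered quotients. For a sequence $b$, we write $b|n$ for its initial segment of length $n$.

Let $\Gamma$ be a totally ordered group, $X$ a nonempty set, and $Q$ a subgroup of $\Gamma^X$. If $\UU$ is an ultrafilter on $X$, we denote by $Q_\UU$ the image of $Q$ in the totally ordered group $\Gamma^X/\UU$.

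\begin{lemma}\label{lemma:realize}
There is a B\'ezout domain $D$ such that $Q$ embeds in $\Inv(D)$ and every value group of $D$ is a quotient of some $Q_\UU$.
\end{lemma}
\begin{proof}
Let $G$ be the $\ell$-subgroup of $\Gamma^X$ generated by $Q$, and choose $D$ with $\Inv(D)\simeq G$. Each value group of $D$ has the form $G/P$, with $P$ prime. The sets $\{x\in X\mid g(x)\neq0\}$, for $g\in G\setminus P$, are nonempty, and their family is closed under finite intersections because $|g|\wedge|h|\notin P$ when $g,h\notin P$. If $\UU$ is an ultrafilter containing them, then $P$ contains the kernel of $G\to\Gamma^X/\UU$. The image of this map is the $\ell$-subgroup generated by $Q_\UU$, which is $Q_\UU$ itself since the order is total.
\end{proof}

\begin{prop}\label{prop:onetree}
Let $\Theta$ be a totally ordered group that is free with basis $\zeta_0,\zeta_1,\ldots$. Suppose that, for every $\gamma>0$ in $\Theta$ and every integer $k>0$, we have $k2^n|\zeta_n|<\gamma$ for all large $n$. Then, there is a B\'ezout domain $D$ whose value groups are quotients of $\Theta$ and such that $\Inv(D)$ is not free.
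\end{prop}
\begin{proof}
Let $X:=2^\omega$ be the Cantor space. For $b,c\in X$, let $m=m(b,c)$ be the length of their longest common initial segment. Define $z_{b,n}\colon X\to\Theta$ by
\[
z_{b,n}(c):=\begin{cases}
0&\text{if }m<n,\\
\zeta_n-2^{m+1-n}\zeta_{m+1}&\text{if }n\leq m<\infty,\\
\zeta_n&\text{if }c=b,
\end{cases}
\]
and let $Q$ be the group generated by these functions. The function
\[
x_{b|n}:=z_{b,n}-2z_{b,n+1}
\]
equals $\zeta_n-2\zeta_{n+1}$ at the points extending $b|n$, and $0$ elsewhere; thus it depends only on $b|n$. Let $\pi\colon\Theta\to\ZZ[1/2]$ be the homomorphism with $\pi(\zeta_n)=2^{-n}$, and set $\pi_c(q):=\pi(q(c))$. Then $\pi_c(z_{c,n})=2^{-n}$, while $\pi_c(z_{b,n})=0$ if $b\neq c$.

Fix $c\in X$. For $b\neq c$, the function $z_{b,n}$ is constant near $c$. Hence, for each $q\in Q$ and all $c'\neq c$ close enough to $c$,
\[
q(c')=q(c)-\pi_c(q)\,2^{m+1}\zeta_{m+1},\qquad\text{where }m=m(c,c'),
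\]
as is checked on the generators. If $q(c)=0$, then $\pi_c(q)=0$ and $q$ vanishes near $c$. If $q(c)\neq0$, the hypothesis shows that $q$ has constant sign near $c$. So, if $\UU$ converges to $c$, evaluation at $c$ induces an isomorphism of ordered groups $Q_\UU\simeq\Theta$. By Lemma \ref{lemma:realize}, it only remains to show that $Q$ is not free.

If it were, by (F4) there would be a countable subgroup $C$ containing all the $x_{b|n}$ and such that $Q/C$ is free. The elements of $C$ involve only countably many generators, so $\pi_c(C)=0$ for some $c$. Since $z_{c,0}\equiv2^nz_{c,n}$ modulo $C$ for all $n$, and $Q/C$ is free, we get $z_{c,0}\in C$. This contradicts $\pi_c(z_{c,0})=1$.
\end{proof}

\begin{ex}\label{ex:nonfree}
~
\begin{enumerate}[(a)]
\item Let the $\zeta_n$ be linearly independent real numbers with $|\zeta_n|\leq4^{-n}$. We obtain a one-dimensional B\'ezout domain $D$ whose value groups are all isomorphic to the countable free group $\Theta$, and such that $\Inv(D)$ is not free. Thus, the local-global results of \cite{freeideals} do not extend to arbitrary one-dimensional Pr\"ufer domains.
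\item Let the $\zeta_n$ be positive, with $\zeta_0\gg\zeta_1\gg\cdots$. We obtain a B\'ezout domain $D$ such that every valuation overring has a free value group with cyclic components, but $\Inv(D)$ is not free. Thus, in Theorem \ref{teor:discrete} it is not enough to ask that no \emph{branched} prime ideal is idempotent.
\end{enumerate}
\end{ex}

In view of Corollary \ref{cor:fg}, one might expect (A1) and (A2) to be sufficient by themselves. We now show that they are not. Let $\Lambda$ be a finitely generated non-cyclic (hence dense) subgroup of $\RR$, and let
\[
\Gamma_\Lambda:=\Lambda\oplus\bigoplus_{\alpha<\omega\cdot2}\ZZ e_\alpha,
\]
ordered so that $0<e_\alpha\ll e_\beta\ll\gamma$ whenever $\alpha<\beta$ and $0<\gamma\in\Lambda$. This group satisfies (A1) and (A2). Its only non-cyclic component is $\Lambda$, which has level $\omega\cdot 2$.

\begin{prop}\label{prop:twotrees}
There is a B\'ezout domain $D$ whose value groups are subquotients of $\Gamma_\Lambda$ and such that $\Inv(D)$ is not free.
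\end{prop}
\begin{proof}
Let $\lambda$ be a cardinal with $2^{\aleph_0}\leq\lambda<\lambda^{\aleph_0}$, for example $\lambda=\beth_\omega$, and let $X:=2^{<\omega}\times\lambda^{<\omega}$ be the set of pairs of finite sequences. Choose positive elements $\varepsilon_h\in\Lambda$ such that $\varepsilon_h\leq\varepsilon_{h-1}/(2h+2)^{h+2}$ for $h\geq1$. For $n\leq h$, set
\[
f_n(h):=(h+1)^n\varepsilon_{2h+1},\qquad g_n(h):=(h+1)^n\varepsilon_{2h},
\]
and set $f_n(h):=g_n(h):=0$ for $n>h$.

Let $b\in2^\omega$ and $\nu\in\lambda^\omega$. For $(s,t)\in X$, let $i=i_b(s,t)$ be the length of the longest common initial segment of $b$ and $s$, and let $j=j_\nu(s,t)$ be the same length for $\nu$ and $t$. Define functions $X\to\Lambda$ by
\[
x_{b|n,\nu}(s,t):=f_n(j)-2f_{n+1}(j),\qquad
y_{b,\nu|n}(s,t):=g_n(i)-2g_{n+1}(i)
\]
if $n\leq\min(i,j)$, and by $0$ otherwise. As the notation indicates, the first depends on $b$ only through $b|n$, and the second on $\nu$ only through $\nu|n$. Let
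\[
z_{b,\nu,n}:=\sum_{k\geq n}2^{k-n}(x_{b|k,\nu}+y_{b,\nu|k});
\]
the sum is finite at each point, and
\begin{equation}\label{eq:relation}
z_{b,\nu,n}-2z_{b,\nu,n+1}=x_{b|n,\nu}+y_{b,\nu|n}.
\end{equation}
Let $Q\subseteq\Lambda^X$ be generated by all these functions and by the constants. By Lemma \ref{lemma:realize}, it is enough to show that every $Q_\UU$ embeds in $\Gamma_\Lambda$ as an ordered group, and that $Q$ is not free.

\smallskip
\emph{Step 1: generators of $Q_\UU$.} Fix an ultrafilter $\UU$; limits and the words ``almost everywhere'' refer to $\UU$. Let $b_\UU$ be the union of the finite sequences that are initial segments of $s$ for almost all $(s,t)$, and define $\nu_\UU$ in the same way from $t$. Each of them is a finite or infinite sequence. If $b\neq b_\UU$, then $i_b$ is constant almost everywhere, while if $b=b_\UU$ then $i_b\to\infty$. The same holds for $j_\nu$.

If $\nu_\UU$ is infinite, write $j:=j_{\nu_\UU}$ and let $\xi_n$ be the class of $f_n(j)-2f_{n+1}(j)$. If $b_\UU$ is infinite, write $i:=i_{b_\UU}$ and let $\eta_n$ be the class of $g_n(i)-2g_{n+1}(i)$. In $Q_\UU$, each $x_{b|n,\nu}$ is a constant or $\xi_n$, and each $y_{b,\nu|n}$ is a constant or $\eta_n$. If $(b,\nu)\neq(b_\UU,\nu_\UU)$, then $\min(i_b,j_\nu)$ is constant almost everywhere, so the class of $z_{b,\nu,n}$ is a finite combination of these elements.

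For $j>n$ we have $f_n(j)-2f_{n+1}(j)=-(2j+1)(j+1)^n\varepsilon_{2j+1}$. Therefore,
\[
0<|\xi_0|\ll|\xi_1|\ll\cdots\ll\gamma\quad\text{for every positive }\gamma\in\Lambda,
\]
and likewise for the $\eta_n$. This shows that $Q_\UU$ embeds in $\Gamma_\Lambda$ if at most one of $b_\UU$ and $\nu_\UU$ is infinite.

\smallskip
\emph{Step 2: both sequences are infinite.} Let $z_n:=z_{b_\UU,\nu_\UU,n}$, and let $\zeta_n$ be its class. By \eqref{eq:relation}, $\zeta_n-2\zeta_{n+1}=\xi_n+\eta_n$.

Suppose that $i\leq j$ almost everywhere. At the points where $n\leq i\leq j$, the sum defining $z_n$ telescopes to
\[
z_n=g_n(i)+\bigl(f_n(j)-2^{i+1-n}f_{i+1}(j)\bigr).
\]
Both the term in parentheses and $f_n(j)-2f_{n+1}(j)$ have absolute value at most
\[
(2j+2)^{j+1}\varepsilon_{2j+1}\leq\frac{\varepsilon_{2j}}{2j+2}\leq\frac{\varepsilon_{2i}}{2j+2}.
\]
Since $g_n(i)=(i+1)^n\varepsilon_{2i}$ and $i,j\to\infty$, we obtain
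\[
|\xi_0|\ll|\xi_1|\ll\cdots\ll\zeta_0\ll\zeta_1\ll\cdots\ll\gamma\quad\text{for every positive }\gamma\in\Lambda,
\]
with all $\zeta_n$ positive. Consequently,
\begin{equation}\label{eq:stalk}
Q_\UU=\Lambda\oplus\bigoplus_n\ZZ\xi_n\oplus\bigoplus_n\ZZ\zeta_n\simeq\Gamma_\Lambda.
\end{equation}
If instead $j<i$ almost everywhere, then $z_n=f_n(j)+(g_n(i)-2^{j+1-n}g_{j+1}(i))$ for $n\leq j<i$, and the corresponding bound is
\[
(2i+2)^{i+1}\varepsilon_{2i}\leq\frac{\varepsilon_{2i-1}}{2i+2}\leq\frac{\varepsilon_{2j+1}}{2i+2}.
\]
We reach the same conclusion, with the $\eta_n$ in place of the $\xi_n$.

\smallskip
\emph{Step 3: $Q$ is not free.} Given $(b,\nu)$, take a nonprincipal ultrafilter containing $\{(b|h,\nu|h)\mid h<\omega\}$, so that \eqref{eq:stalk} holds. Sending $\Lambda$ and the $\xi_n$ to $0$, and $\zeta_n$ to $2^{-n}$, we get a homomorphism $\pi_{b,\nu}\colon Q\to\ZZ[1/2]$. Since the $\eta_n$ are also sent to $0$, Step 1 shows that $\pi_{b,\nu}$ vanishes on all the generators of $Q$ other than the $z_{b,\nu,n}$. Moreover, $\pi_{b,\nu}(z_{b,\nu,0})=1$.

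Suppose that $Q$ is free. There are at most $\lambda$ functions $y_{b,t}$, so by (F4) they lie in a subgroup $A$ with $|A|\leq\lambda$ and $Q/A$ free. The elements of $A$ involve at most $\lambda$ generators; as $\lambda^{\aleph_0}>\lambda$, there is a $\nu$ such that $\pi_{b,\nu}(A)=0$ for all $b$. For this $\nu$, there are only countably many functions $x_{s,\nu}$. Applying (F4) to $Q/A$, we find a countable subgroup $C$ containing them and such that $Q/(A+C)$ is free. Choose $b$ with $\pi_{b,\nu}(C)=0$. By \eqref{eq:relation}, $z_{b,\nu,0}\equiv2^nz_{b,\nu,n}$ modulo $A+C$ for all $n$. Hence $z_{b,\nu,0}\in A+C$, which contradicts $\pi_{b,\nu}(z_{b,\nu,0})=1$.
\end{proof}

To summarize, say that a totally ordered group $\Gamma$ \emph{forces freeness} if $\Inv(D)$ is free for every Pr\"ufer domain $D$ whose value groups are subquotients of $\Gamma$.

\begin{teor}\label{teor:sharp}
Let $\Gamma$ be a totally ordered group.
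\begin{enumerate}[(a)]
\item If $\Gamma$ satisfies {\upshape(A1)} and {\upshape(A2)}, and its components of level at least $\omega$ are cyclic, then $\Gamma$ forces freeness.
\item If $\Gamma$ forces freeness, then it satisfies {\upshape(A1)} and {\upshape(A2)}, and its components of level at least $\omega\cdot2$ are cyclic.
\end{enumerate}
In particular, a group with finitely many convex subgroups forces freeness if and only if it is finitely generated.
\end{teor}
\begin{proof}
Part (a) follows from Theorem \ref{teor:main}. To prove (b), we exhibit a counterexample whenever one of the conditions fails.

If (A1) fails, $\Gamma$ contains positive elements $\zeta_0\gg\zeta_1\gg\cdots$, and Proposition \ref{prop:onetree} applies to the group they generate.

Suppose that a component $\Lambda\subseteq\RR$ is not finitely generated. If it has finite rank, it is not free, and we can take as $D$ a valuation domain with value group $\Lambda$. If it has infinite rank, it is dense, and thus it is generated by its intersection with any neighbourhood of $0$. Hence it contains linearly independent elements $\zeta_n$ with $|\zeta_n|\leq4^{-n}$, and Proposition \ref{prop:onetree} applies again.

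Finally, suppose that (A1) and (A2) hold, and that $\Lambda$ is a non-cyclic component of level at least $\omega\cdot2$. Lift a basis of $\Lambda$ to $\Gamma$, and choose a positive $e_\alpha\in\Delta_{\alpha+1}\setminus\Delta_\alpha$ for each $\alpha<\omega\cdot2$. These elements generate a copy of $\Gamma_\Lambda$, and we use Proposition \ref{prop:twotrees}.

For the last assertion, note that a group with finitely many convex subgroups has no components of infinite level, and that it satisfies (A2) if and only if it is finitely generated.
\end{proof}

\begin{oss}\label{oss:open}
Theorem \ref{teor:sharp} leaves undecided only the groups that satisfy the conditions in (b) and have a non-cyclic component of level $\omega+n$ for some finite $n$. We do not know whether these groups force freeness. The simplest example is the convex-subgroup chain of length $\omega$ with cyclic components, surmounted by one dense component: that is, the subgroup of $\Gamma_\Lambda$ generated by $\Lambda$ and by the $e_n$ with $n<\omega$.
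\end{oss}

\begin{thebibliography}{99}

\bibitem{conrad}
P.~F. Conrad, Epi-archimedean groups, \emph{Czechoslovak Math. J.} 24 (1974), 192--218.

\bibitem{darnel}
M.~R. Darnel, \emph{Theory of Lattice-Ordered Groups}, Marcel Dekker, New York, 1995.

\bibitem{EM}
P.~C. Eklof and A.~H. Mekler, \emph{Almost Free Modules: Set-Theoretic Methods}, revised edition, North-Holland, Amsterdam, 2002.

\bibitem{FHP}
M.~Fontana, J.~A. Huckaba and I.~J. Papick, \emph{Pr\"ufer Domains}, Marcel Dekker, New York, 1997.

\bibitem{fuchs}
L.~Fuchs, \emph{Abelian Groups}, Springer, Cham, 2015.

\bibitem{FS}
L.~Fuchs and L.~Salce, \emph{Modules over Non-Noetherian Domains}, American Mathematical Society, Providence, RI, 2001.

\bibitem{GM}
A.~M.~W. Glass and V.~Marra, The underlying group of any finitely generated Abelian lattice-ordered group is free, \emph{Algebra Universalis} 56 (2007), 467--468.

\bibitem{HOR}
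O.~A. Heubo-Kwegna, B.~Olberding and A.~Reinhart, Group-theoretic and topological invariants of completely integrally closed Pr\"ufer domains, \emph{J. Pure Appl. Algebra} 220 (2016), 3927--3947.

\bibitem{nobeling}
G.~N\"obeling, Verallgemeinerung eines Satzes von Herrn E.~Specker, \emph{Invent. Math.} 6 (1968), 41--55.

\bibitem{shelah}
S.~Shelah, $\aleph_n$-free abelian group with no non-zero homomorphisms to $\ZZ$, arXiv:math/0609634.

\bibitem{SPscat}
D.~Spirito, Almost Dedekind domains without radical factorization, arXiv:2111.02102.

\bibitem{bounded}
D.~Spirito, Boundness in almost Dedekind domains, arXiv:2301.09970.

\bibitem{freeideals}
D.~Spirito, Free groups of ideals, \emph{Rev. Real Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} 120 (2026), Paper No.~16.

\bibitem{higher}
D.~Spirito, Radical factorization in higher dimension, arXiv:2409.10219.

\bibitem{dd}
D.~Spirito, Groups of invertible ideals of one-dimensional Pr\"ufer domains as groups of integer-valued functions, arXiv:2603.16322.

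\bibitem{steprans}
J.~Stepr\=ans, A characterization of free abelian groups, \emph{Proc. Amer. Math. Soc.} 93 (1985), 347--349.

\end{thebibliography}

\end{document}
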